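\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cp}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\rest}{\restriction}
\newcommand{\claim}[1]{\medskip\noindent\textit{Claim #1.}}

\title{Negative and positive results on generic embeddings with critical point $\omega_1$}
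\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimal mouse with a Woodin limit of Woodin cardinals, we determine exactly for which $\gamma$ a poset smaller than the next Woodin cardinal adds an embedding with critical point $\omega_1$ whose target has the ground model's $\wp(\gamma)$ as an element. The negative half strengthens Sargsyan's theorem that this mouse has no stationary-tower-like embedding below its second Woodin cardinal. We also show that his theorem does not extend to all Woodin cardinals of all mice: if $\Omega$ is a measurable Woodin cardinal, such embeddings exist below all sufficiently large successor Woodin cardinals less than $\Omega$.
\end{abstract}

A \textit{generic embedding} is an elementary map $j:V\to N$ such that $N$ is transitive and $j$, $N$ are classes of a set generic extension $V[g]$. There are two classical sources of generic embeddings with critical point $\omega_1$. One is a precipitous ideal on $\omega_1$. The other is Woodin's countable stationary tower $\bQ_{<\delta}$ at a Woodin cardinal $\delta$. This poset has size $\delta$, its embedding sends $\omega_1$ to $\delta$, and its target contains all reals of the extension.

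Let $\M_\omega$ and $\M_{wlw}$ be the minimal class size mice with, respectively, infinitely many Woodin cardinals and a Woodin limit of Woodin cardinals. Schimmerling and Veli\v{c}kovi\'c \cite{SV} showed that $\M_{wlw}$ has no precipitous ideal on $\omega_1$. Sargsyan \cite{S} asked whether large cardinals allow a poset smaller than $\delta$ to imitate the tower at $\delta$. Call a Woodin cardinal a \textit{successor} if it is not a limit of Woodin cardinals.

\begin{definition}[{\cite[Definition 0.3]{S}}]\label{st}
Let $\delta$ be a successor Woodin cardinal and let $\mu$ be the supremum of the smaller ones. There is an \emph{st-like embedding below $\delta$} if some poset $\bP$ with $\mu<|\bP|<\delta$ forces that $(\mu^+)^V$ is countable and that there is a generic embedding $j:V\to N$ such that
\begin{enumerate}
\item $\cp(j)=\omega_1^V$ and $\bR^{V[g]}\subseteq N$, and
\item for some regular $\nu<\delta$, each element of $N$ has the form $j(f)(s)$ with $s\in[\nu]^{<\omega}$, $f\in V$ and $f:[\nu]^{|s|}\to V$.
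\end{enumerate}
\end{definition}

\begin{question}[{\cite[Question 0.4]{S}}]\label{ques}
Given such a $\delta$, is there an st-like embedding below it?
\end{question}

\begin{theorem}[{\cite[Theorem 0.5]{S}}]\label{old}
In $\M_{wlw}$ there is no st-like embedding below the second Woodin cardinal.
\end{theorem}

It is reported in \cite{S} that Woodin knew the corresponding fact for the first Woodin cardinal, and the case of overlapped Woodin cardinals is proposed there as a project.

Our first theorem shows that the obstruction is a single set that the target cannot contain. An ordinal $\eta$ is a \textit{strong cutpoint} of a premouse if no extender $E$ on its sequence has $\cp(E)\leq\eta<\lh(E)$.

\begin{theorem}\label{neg}
Let $\M$ be $\M_\omega$ or $\M_{wlw}$. Let $\eta$ be a strong cutpoint of $\M$, and suppose $\delta$ is the least Woodin cardinal of $\M$ above $\eta$. Let $g$ be $\M$-generic for a poset of size $<\delta$, and let $j:\M\to N\subseteq\M[g]$ be elementary, with $N$ transitive and $\cp(j)=\omega_1^\M$. Then $\M|\eta\notin N$.
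\end{theorem}

Let $\delta_0<\delta_1$ be the first two Woodin cardinals of $\M$. Then $\delta_0$ is a strong cutpoint. An st-like embedding below $\delta_1$ would have a real coding $\M|\delta_0$ in its target, so Theorem \ref{old} follows. But Theorem \ref{neg} makes no assumption about the reals of $N$, about which cardinals are collapsed, or about $N$ being an ultrapower. Both bounds are optimal in this case: $\bQ_{<\delta_1}$ puts $\M|\delta_0$ into its target, and $\bQ_{<\delta_0}$ puts every $\M|\gamma$ with $\gamma<\delta_0$ into its target.

Theorem \ref{neg} leads to an exact criterion that covers overlapped Woodin cardinals as well.

\begin{theorem}\label{dich}
The following holds in $\M_{wlw}$. Let $\gamma$ be an uncountable cardinal, and suppose $\delta$ is the least Woodin cardinal above $\gamma$. Then the following are equivalent.
\begin{enumerate}
\item Some poset of size $<\delta$ adds a generic embedding $j:V\to N$ with $\cp(j)=\omega_1^V$ and $\wp(\gamma)^V\in N$.
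\item $\Coll(\omega,\gamma^+)$ adds such an embedding, with $\wp(\gamma)^V$ countable in $N$.
\item There is an ordinary elementary embedding $i:V\to V'$ whose critical point $\kappa\leq\gamma$ is a limit of Woodin cardinals, with $i(\kappa)>\gamma$ and $\wp(\gamma)\subseteq V'$.
\end{enumerate}
\end{theorem}

One might expect Theorem \ref{old} to hold at every successor Woodin cardinal of every mouse. Our last theorem, a theorem of ZFC, refutes this for mice with a measurable Woodin cardinal. It gives a positive answer to Question \ref{ques} for all large enough $\delta$ below such a cardinal.

\begin{theorem}\label{pos}
Let $\Omega$ be a measurable Woodin cardinal. There is $\kappa<\Omega$ with the following property. If $g$ is generic for a poset in $V_\Omega$, and in $V[g]$ the ordinal $\kappa$ is countable and CH holds, then in $V[g]$ there is a generic embedding $j:V\to N$ with $\cp(j)=\omega_1^V$ and $\bR^{V[g]}\subseteq N$. Moreover, there is an st-like embedding below every successor Woodin cardinal in $(\kappa,\Omega)$.
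\end{theorem}

The closest earlier result known to us is due to Ketchersid, Larson and Zapletal \cite{KLZ}. From a stationary limit of stationary limits of Woodin cardinals, they obtain a homogeneous extension with an embedding whose critical point is $\omega_1^V$ and whose target is countably closed. The point of Theorem \ref{pos} is that $\omega_1^{V[g]}$ can be placed in a gap between Woodin cardinals, as Definition \ref{st} requires, and can even be a successor cardinal of $V$.

It is remarked in \cite{S}, without proof, that Theorem \ref{old} extends to every $\delta$ whose least ${<}\delta$-strong cardinal is not a limit of Woodin cardinals. The next proposition shows that this condition does not single out a special case. Together with Theorem \ref{pos}, it shows that the condition is not sufficient in larger mice. This is why we work with strong cutpoints. The proof adapts that of \cite[Proposition 0.6]{S}.\footnote{By Theorem \ref{pos}, that proposition needs the extra hypothesis that the least ${<}\delta$-strong cardinal is above $\mu$. This holds where it is applied in \cite{S}.}

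\begin{proposition}\label{least}
Let $\delta$ be the least successor Woodin cardinal below which there is an st-like embedding. Then no ${<}\delta$-strong cardinal is a limit of Woodin cardinals.
\end{proposition}
\begin{proof}
Suppose $\kappa<\delta$ is a counterexample, so $\kappa\leq\mu$. Let $\bP$ be as in Definition \ref{st}. Fix an inaccessible $\theta<\delta$ such that $\bP\in V_\theta$ and $\nu$ can always be taken below $\theta$. Let $i:V\to V'$ have critical point $\kappa$, with $V_\theta\subseteq V'$ and $i(\kappa)>\theta$. The least Woodin cardinal $\delta'$ of $V'$ above $\mu$ satisfies $\theta\leq\delta'<i(\kappa)$.

Given $g$, $j$ and $\nu$, the $(\nu,\nu)$-extender $F$ derived from $j$ belongs to $V'[g]$. The model $\Ult(V',F)$ is well-founded because $\Ult(V,F)$ is, and the two have the same reals. So in $V'$ there is an st-like embedding below $\delta'<i(\kappa)$. By elementarity, in $V$ there is one below a Woodin cardinal less than $\kappa$, a contradiction.
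\end{proof}

The proof of Theorem \ref{neg} differs from that of Theorem \ref{old}. In particular it does not use the internal covering property of \cite{S}, or the HOD analysis behind it. If $\M|\eta\in N$, then $N$ has what it believes is a mouse over $\M|\eta$ that is missing from $\M$. By absoluteness we may assume that $N$ really is iterable, and then a single comparison gives a contradiction. Absoluteness is used similarly in \cite[Theorem 0.2]{S} and in an argument of Schindler in \cite{CZ}. The use of backgrounded constructions to find $Q$-structures comes from \cite{DMATM} and \cite{S}. The comparison ends with a universality argument of the kind found in \cite[Chapter 3]{CMIP}. For Theorem \ref{pos} we combine the method of Woodin's $\Sigma^2_1$ absoluteness theorem (see \cite{L,KLZ}) with a universally Baire test for well-foundedness.

\section{On certified mice}

We use the premice of \cite{FSIT} and \cite{OIMT}, and a \textit{mouse} is an $(\omega,\omega_1,\omega_1+1)$-iterable premouse. A countable premouse that embeds elementarily into a mouse is a mouse. We write $o(P)$ for the ordinal height of $P$. Relativized premice are built over transitive self-well-ordered sets, which we call \textit{bases}. A premouse $P$ is regarded as a base by passing to the transitive closure of $\{P\}$. If $\eta$ is a strong cutpoint of $M$, we also regard $M$ as an $M|\eta$-premouse.

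Woodin cardinals of a $y$-premouse are understood to lie above $y$ and to be witnessed by extenders on its sequence. In mice satisfying ZFC this agrees with the usual notion, by \cite[Theorem 1.2]{Sch}.

Let $K$ be a premouse satisfying ZFC, let $g$ be set generic over $K$, possibly trivial, and let $y\in K[g]$ be a base. Suppose the poset is in $K|\xi$ and $y\in(K|\xi)[g]$. Consider the fully backgrounded construction of $K[g]$ over $y$ that uses extenders from the sequence of $K$ with critical points above $\xi$. A $y$-premouse is \textit{certified in $K[g]$} if, for some such $\xi$, it is an initial segment of a model of this construction. This notion is definable over $K[g]$, with the extender sequence of $K$ as a predicate. By \cite[Chapter 12]{FSIT}:

\begin{itemize}
\item[(A)] If $K$ is a countable mouse, every premouse certified in $K[g]$ is a mouse.
\end{itemize}

Let $C$ be a premouse with no largest cardinal and let $\zeta=o(C)$. Call $A\subseteq\zeta$ a \textit{witness} if either $A$ is bounded and not in $C$, or $A$ shows that the extenders of $C$ do not make $\zeta$ Woodin. A \textit{$Q$-structure for $C$} is a $\zeta$-sound premouse $Q\trianglerighteq C$ such that $\zeta$ is a strong cutpoint of $Q$, and a witness is definable over $Q$ but over no proper initial segment of $Q$ extending $C$. We regard $Q$ as a sound $C$-premouse projecting to $C$. If $Q=C$, it counts as iterable and certified.

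For a normal tree $\T$ of limit length, $C(\T)$ is its common part model. We use two standard facts, the first by comparison and the second by the branch uniqueness theorem \cite[Theorem 6.10]{OIMT}.

\begin{itemize}
\item[(B)] A countable $C$ has at most one $Q$-structure that is iterable as a $C$-premouse.
\item[(C)] If $Q$ is a $Q$-structure for $C(\T)$, there is at most one cofinal branch $b$ of $\T$ such that $Q$ is a proper initial segment of the well-founded part of $M^\T_b$.
\end{itemize}

\begin{lemma}\label{tame}
Suppose $C$ has no Woodin cardinals, $C\trianglelefteq Q$, and no witness is definable over a proper initial segment of $Q$ extending $C$. Then $\zeta=o(C)$ is a strong cutpoint of $Q$.
\end{lemma}
\begin{proof}
Suppose $F$ is on the sequence of $Q$ and $\cp(F)\leq\zeta<\lh(F)$. By coherence, $\zeta$ is Woodin in $\Ult(Q|\lh(F),F)$, and $\zeta<i_F(\cp(F))$. So $\cp(F)$ is a limit of Woodin cardinals of $Q|\lh(F)$. These are Woodin in $C$, a contradiction.
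\end{proof}

The proof of Theorem \ref{neg} uses only the following two first order properties.

\begin{definition}\label{closed}
Let $K$ be a premouse satisfying ZFC. We say $K$ is \emph{$Q$-closed above $\eta$} if $\eta$ is a strong cutpoint of $K$, $K$ has no Woodin cardinals above $\eta$, and the following holds in every set generic extension $K[g]$. Let $\theta>\eta$ be a successor cardinal of $K$. Let $\U$ be a normal tree of limit length on $K|\theta$, regarded as a $K|\eta$-premouse, such that
\begin{enumerate}
\item $C(\U)$ has no Woodin cardinals, and
\item for each limit $\beta<\lh(\U)$, some certified $Q$-structure for $C(\U\rest\beta)$ is a proper initial segment of $M^\U_\beta$.
\end{enumerate}
Then $C(\U)$ has a certified $Q$-structure.

We say $K$ \emph{absorbs $\wp(\gamma)$} if for every base $y\in K$ with $K|\gamma\in y$, each $r\in\wp(\gamma)^K$ belongs to a sound $y$-premouse that projects to $y$ and is certified in $K$.
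\end{definition}

Let $\bM$ be one of the operators $a\mapsto\M_\omega(a)$ and $a\mapsto\M_{wlw}(a)$. As in \cite{S}, we assume that the sharp of $\bM(a)$ exists and is iterable for every countable base $a$. Put $\W(a)=\bM(a)|(|a|^+)^{\bM(a)}$.

Call a $y$-premouse \textit{small} if it has no active initial segment which, cut at the critical point of its last extender, has the large cardinals that define $\bM$. Comparison with the sharp of $\bM(y)$ shows that every small sound $y$-mouse projecting to $y$ is a proper initial segment of $\W(y)$.

The next fact is \cite[Corollary 1.2]{S} with $i=0$, for the formula displayed after that corollary. See also \cite[Theorem 5.1]{DMATM}.\footnote{It is stated in \cite{S} for countable $y$. The general case follows by collapsing $y$, which does not affect constructions whose critical points are above the collapse.}

\begin{fact}\label{rec}
Let $\delta$ be the least Woodin cardinal of $\bM(a)$, let $K=\bM(a)|\delta$, and let $g$ be generic for a poset in $K$. For every base $y\in K[g]$, every proper initial segment of $\W(y)$ is certified in $K[g]$.
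\end{fact}

\begin{proposition}\label{verify}
Let $\M=\bM(\emptyset)$, let $\gamma\leq\eta$ be strong cutpoints of $\M$, and suppose $\delta$ is the least Woodin cardinal of $\M$ above $\eta$. Then $K=\M|\delta$ absorbs $\wp(\gamma)$ and is $Q$-closed above $\eta$.
\end{proposition}
\begin{proof}
The large cardinals that define $\bM$ occur in $\M$ above $\eta$. So $\M=\bM(\M|\gamma)=\bM(\M|\eta)$, and Fact \ref{rec} applies to $K$.

Let $y$ and $r$ be as in Definition \ref{closed}. Then $r$ belongs to a proper initial segment of $\W(\M|\gamma)$. By Fact \ref{rec} with $a=y$, that segment belongs to $\bM(y)$. Since $r\subseteq y$, we get $r\in\W(y)$. Thus $r$ belongs to a proper initial segment of $\W(y)$ that projects to $y$. By Fact \ref{rec} again, this segment is certified in $K$.

For $Q$-closure it suffices to consider generics $g\in V$, since $K$ is countable. Let $\Sigma$ be an iteration strategy for $K|\theta$, and let $\U\in K[g]$ be as in Definition \ref{closed}.

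Suppose $\beta\leq\lh(\U)$ is a limit ordinal and $\U\rest\beta$ is according to $\Sigma$. Put $c=\Sigma(\U\rest\beta)$, $C=C(\U\rest\beta)$ and $\zeta=o(C)$. By clause 1, $C$ has no Woodin cardinals. If $c$ does not drop, then $\zeta$ is a cardinal of $M^\U_c$ which is not Woodin there. If $c$ drops, then $M^\U_c$ is $\zeta$-sound and projects below $\zeta$. In both cases Lemma \ref{tame} gives a $Q$-structure $Q\trianglelefteq M^\U_c$ for $C$. It is iterable, and it is small because smallness passes to iterates and initial segments. So it is certified in $K[g]$, by Fact \ref{rec}.

If $\beta<\lh(\U)$, then by (A) and (B), $Q$ is the $Q$-structure given by clause 2. In particular $Q$ is sound as a $K|\eta$-premouse. Since $M^\U_c$ is unsound if $c$ drops, $Q$ is a proper initial segment of $M^\U_c$. By (C), $c$ is the branch chosen by $\U$. So by induction $\U$ is according to $\Sigma$, and the case $\beta=\lh(\U)$ gives the required $Q$-structure.
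\end{proof}

\section{No new mice in generic extensions}

The models to which we apply the next theorem need not be iterates of $\M$, and need not contain all small mice over their initial segments. Accordingly, both sides of the comparison are allowed to move.

\begin{theorem}\label{nonew}
Let $M$ be a countable mouse that satisfies ZFC and is $Q$-closed above $\eta$. Let $g$ be set generic over $M$, and let $R\in M[g]$ be a sound $M|\eta$-mouse projecting to $M|\eta$. Then $R\in M$.
\end{theorem}
\begin{proof}
Suppose $R\notin M$. Throughout, premice are over $M|\eta$. Fix a cardinal $\nu>\eta$ of $M$ above the size of the poset, and put $\theta=(\nu^{++})^M$ and $B=M|\theta$. In $M[g]$, $\theta$ is a regular cardinal and $|R|\leq\nu$.

In $V$, compare $R$ with $B$. This gives padded trees $\T$ on $R$ and $\U$ on $B$, of length $\alpha^*+1$, with models $R_\alpha$ and $B_\alpha$ and last models $R_\infty$ and $B_\infty$. Let $\ell_\alpha$ be the index of the least disagreement at stage $\alpha$. It is a cardinal in at least one of the last models.

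The mouse $R$ is sound, projects to its base, and is not an initial segment of $B$. Hence the main branch of $\U$ does not drop and $B_\infty\trianglelefteq R_\infty$. In particular $B_\infty$ has no Woodin cardinals, and it has a largest cardinal, which is a successor. For limit $\alpha\leq\alpha^*$, put $\zeta_\alpha=\sup_{\beta<\alpha}\ell_\beta$ and $C_\alpha=B_\infty|\zeta_\alpha$.

\claim{1} For limit $\alpha\leq\alpha^*$, the premouse $C_\alpha$ has no Woodin cardinals, and it has an iterable $Q$-structure $Q_\alpha$ that is a proper initial segment of both $R_\alpha$ and $B_\alpha$.

\begin{proof}
The ordinal $\zeta_\alpha$ is a limit of cardinals of $B_\infty$, so it is a cardinal of $B_\infty$. Thus $C_\alpha$ has no Woodin cardinals. As $\zeta_\alpha$ is not Woodin in $B_\infty$, Lemma \ref{tame} gives a $Q$-structure $Q_\alpha\triangleleft B_\infty\trianglelefteq R_\infty$, and it projects to $\zeta_\alpha$. This settles the case $\alpha=\alpha^*$.

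If $\alpha<\alpha^*$, then $\ell_\alpha>\zeta_\alpha$ is a cardinal in one of the last models, so $o(Q_\alpha)<\ell_\alpha$. Both $R_\alpha$ and $B_\alpha$ agree with the last models below $\ell_\alpha$.
\end{proof}

\claim{2} The comparison up to and including stage $\min(\alpha^*,\theta)$ belongs to $M[g]$.

\begin{proof}
We reproduce it by a recursion in $M[g]$. At successor stages we iterate away the least disagreement. At a limit stage $\alpha$ we first identify $Q_\alpha$.

If $\U$ uses only boundedly many extenders below $\alpha$, then $B_\alpha$ has already been computed, and $Q_\alpha$ is read off from it. Otherwise, remove the padding from $\U\rest\alpha$ and apply $Q$-closure. Clause 1 of Definition \ref{closed} holds by Claim 1, and clause 2 holds by induction. So $C_\alpha$ has a $Q$-structure certified in $M[g]$. By (A) and (B), any such $Q$-structure is $Q_\alpha$. This identifies $Q_\alpha$ and maintains clause 2.

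Now consider either tree, and suppose it uses cofinally many extenders below $\alpha$. By Claim 1 and (C), its branch at $\alpha$ is the unique cofinal branch whose model has $Q_\alpha$ as a proper initial segment. The existence of such a branch is $\Sigma^1_1$ in codes for the tree and $Q_\alpha$. So the branch belongs to every generic extension of $M[g]$ in $V$ that makes these objects countable. Taking two mutually generic extensions, we see that it belongs to $M[g]$, where the same description defines it.
\end{proof}

For the rest of the proof, cardinalities are computed in $M[g]$.

\claim{3} Let $\alpha<\theta$ and $\alpha\leq\alpha^*$. Then $|R_\alpha|<\theta$. If $[0,\alpha]_U$ drops, then $|B_\alpha|<\theta$. If it does not, then $i^\U_{0\alpha}[\theta]\subseteq\theta$ and $o(B_\alpha)=\theta$.

\begin{proof}
We use induction on $\alpha$. The assertion about $R_\alpha$ follows from the regularity of $\theta$, and it gives $\zeta=\sup_{\beta<\alpha}\ell_\beta<\theta$. If $[0,\alpha]_U$ drops, then $B_\alpha$ is generated by a proper initial segment of an earlier model together with $\zeta$, so $|B_\alpha|<\theta$.

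Otherwise, each critical point along $[0,\alpha]_U$ is at most the current image of $\nu$. So each element of $B_\alpha$ is $i^\U_{0\alpha}(f)(s)$ for some $s\in[\zeta]^{<\omega}$ and some $f\in B$ with domain $[\nu]^{|s|}$. For $\xi<\theta$, the model $M$ has at most $\nu^+$ such functions into $\xi$. Hence $i^\U_{0\alpha}(\xi)<\theta$. Finally, $i^\U_{0\alpha}$ is cofinal.
\end{proof}

Since $o(R_\infty)\geq o(B_\infty)\geq\theta$, Claim 3 gives $\alpha^*\geq\theta$ and $\zeta_\theta=\theta$. By Claim 1, $\theta$ belongs to both $R_\theta$ and $B_\theta$. By Claim 3 again, both trees use cofinally many extenders below $\theta$. In particular, $\theta$ is a limit cardinal of $B_\theta$.

Let $b=[0,\theta)_T$ and $c=[0,\theta)_U$. For $\alpha\in c$, put $B'_\alpha=B_\alpha$ if $c$ drops, and $B'_\alpha=i^\U_{0\alpha}(M|(\nu^+)^M)$ otherwise. On tails of $b$ and $c$, the $R_\alpha$ and the $B'_\alpha$ form continuous direct systems of structures of size $<\theta$. The ordinal $\theta$ belongs to both direct limits. (If $c$ does not drop, this is because $\theta\leq i^\U_{0\theta}(\nu)$.) By Claim 2, both systems are in $M[g]$.

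In $M[g]$, take an elementary map $\pi$ from a transitive set of size $<\theta$ into a large rank initial segment, with these systems in its range, $\cp(\pi)=\alpha$ and $\pi(\alpha)=\theta$. As usual, $\alpha\in b\cap c$, the map $i^\T_{\alpha\theta}$ agrees with $\pi$ on $R_\alpha$, and $i^\U_{\alpha\theta}$ agrees with $\pi$ on $B'_\alpha$. So both maps have critical point $\alpha$, and they agree on $\wp(\alpha)\cap R_\alpha\cap B_\alpha$. The first extenders used along $b$ and $c$ after $\alpha$ are therefore compatible. This contradicts the initial segment condition, exactly as in the proof of the comparison lemma \cite[Theorem 3.11]{OIMT}.
\end{proof}

\section{No targets containing a cutpoint}

We prove Theorem \ref{neg} in a form that allows other mice and other critical points.

\begin{theorem}\label{general}
Let $W$ be a mouse satisfying ZFC, either countable or of class size with a countable sharp. Let $\omega\leq\gamma\leq\eta<\delta$, where $\gamma$ is a cardinal and $\delta$ is inaccessible in $W$, and $\wp(\delta)^W$ is countable. Suppose $K=W|\delta$ absorbs $\wp(\gamma)$ and is $Q$-closed above $\eta$. Let $g$ be $W$-generic for a poset in $K$, and let $j:W\to N\subseteq W[g]$ be elementary, with $N$ transitive and $\cp(j)=(\gamma^+)^W$. Then $W|\eta\notin N$.
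\end{theorem}
\begin{proof}
Suppose $y=W|\eta\in N$. Then $y\in j(K)$, as $\eta<j(\delta)$. Since $(\gamma^+)^W<(\gamma^+)^N$, there is $r\subseteq\gamma$ in $N$ that codes $(\gamma^+)^W$, and $r\notin W$.

By elementarity, $j(K)$ absorbs $\wp(\gamma)$, and $j(K)|\gamma=K|\gamma\in y$. So there is a sound $y$-premouse $R$ that projects to $y$, contains $r$, and is certified in $j(K)$. Then $R\notin K$. On the other hand, $R$ is coded by a subset of $y$ in $N\subseteq W[g]$, so $R\in K[g]$.

For a premouse $Z$, let $\Psi(Z)$ say that there are countable premice $\bar M$ and $\bar N$, elementary maps $k:\bar M\to\bar N$ and $\sigma:\bar N\to Z$, and $\bar\eta$, $\bar g$, $\bar R$ such that
\begin{enumerate}
\item $\bar M$ satisfies ZFC and is $Q$-closed above $\bar\eta$,
\item $\bar g$ is set generic over $\bar M$ and $\bar R\in\bar M[\bar g]\setminus\bar M$,
\item $\bar R\in\bar N$ is a sound $\bar M|\bar\eta$-premouse that projects to $\bar M|\bar\eta$ and is certified in $\bar N$.
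\end{enumerate}
For countable $Z$, this statement is $\Sigma^1_1$ in a code for $Z$. We need not require well-foundedness separately, since $k$ and $\sigma$ guarantee it.

Let $h\subseteq\Coll(\omega,j(\delta))$ be generic over $V$. In $V[h]$, the statement $\Psi(j(K))$ is witnessed by
\[
\bar M=K,\qquad \bar N=j(K),\qquad k=j\rest K,\qquad \sigma=\mathrm{id},
\]
together with $\eta$, $g$ and $R$. By $\Sigma^1_1$ absoluteness it holds in $N[h]$. By homogeneity and the elementarity of $j$, the poset $\Coll(\omega,\delta)$ forces $\Psi(K)$ over $W$. There are $W$-generics for this poset in $V$, so $\Psi(K)$ holds in $V$.

Fix witnesses for $\Psi(K)$. Both $\bar M$ and $\bar N$ embed into $K$, so they are mice. By (A), $\bar R$ is a mouse. Clauses 1 and 2 now contradict Theorem \ref{nonew}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
We may assume $\eta\geq\omega$. Apply Proposition \ref{verify} and Theorem \ref{general} with $\gamma=\omega$.
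\end{proof}

The same argument gives the conclusion of Theorem \ref{neg} when $\cp(j)=(\gamma^+)^\M$, for any cardinal $\gamma\leq\eta$ that is a strong cutpoint. For st-like embeddings we obtain the following.

\begin{corollary}\label{stcor}
Let $\M$ be $\M_\omega$ or $\M_{wlw}$, let $\delta$ be a successor Woodin cardinal of $\M$, and let $\mu$ be the supremum of the smaller ones. Suppose $\eta\in[\mu,\delta)$ is a strong cutpoint. If a poset of size $<\delta$ adds a generic embedding with critical point $\omega_1^\M$ whose target contains $\bR^{\M[g]}$, then $\omega_1^{\M[g]}\leq\eta$. In particular, if $\eta<(\mu^{++})^\M$, there is no st-like embedding below $\delta$.
\end{corollary}
\begin{proof}
If $\eta<\omega_1^{\M[g]}$, then a real of the target codes $\M|\eta$, contrary to Theorem \ref{neg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
We work in $\M=\M_{wlw}$. Clearly 2 implies 1.

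\textit{3 implies 2.} Replace $i$ by the ultrapower map of its derived extender of length $\gamma^+$. By GCH we still have $\wp(\gamma)\subseteq V'$ and $i(\kappa)>\gamma^+$, and now $|i(\kappa)|=\gamma^+$. Let $\delta'\in(\gamma^+,i(\kappa))$ be Woodin in $V'$.

After forcing with $\Coll(\omega,\gamma^+)$, the set $\wp(\delta')^{V'}$ is countable. So there is a $V'$-generic $H$ for the countable tower of $V'$ at $\delta'$. Let $k:V'\to N$ be its embedding. The set $\wp(\gamma)^V$ is hereditarily countable in $V'[H]$, and hence in $N$. So $j=k\circ i$ is as required.

\textit{1 implies 3.} Suppose 3 fails. Let $\mu$ be the supremum of $\omega$ and the Woodin cardinals $\leq\gamma$.

\claim{1} Every extender $E$ on the sequence with $\cp(E)\leq\mu$ has $\lh(E)<\gamma^+$.

\begin{proof}
Otherwise $\lh(E)>\gamma^+$. Then $E$ is total, $\wp(\gamma)\subseteq\Ult(V,E)$, and $i_E(\kappa)>\gamma$, where $\kappa=\cp(E)$. If some cardinal in $[\kappa,\mu]$ is Woodin, it is Woodin in the ultrapower, so $\kappa$ is a limit of Woodin cardinals. If there is none, then $\kappa=\mu$, and again $\kappa$ is a limit of Woodin cardinals. Thus 3 holds, a contradiction.
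\end{proof}

Let $\eta$ be the supremum of $\mu$ and the indices of these extenders, so $\eta\leq\gamma^+$.

\claim{2} $\eta$ is a strong cutpoint.

\begin{proof}
We use the following consequence of the initial segment condition. Suppose $E$ is on the sequence of a premouse $P$, and $\xi$ is a cardinal of $P$ with $(\cp(E)^+)^P<\xi\leq\lh(E)$. Then extenders with the same critical point as $E$ are indexed cofinally below $\xi$.

Suppose $\kappa=\cp(F)\leq\eta<\lh(F)$. Then $\kappa>\mu$, and $\kappa$ is inaccessible in $\M|\lh(F)$. Since $\kappa\leq\eta<\lh(F)$, extenders with critical point $\leq\mu$ are indexed cofinally below $\kappa$. So $\Ult(\M|\lh(F),F)$ has such an extender indexed above its cardinal $\lh(F)$. It therefore has such extenders indexed cofinally below $\lh(F)$. By coherence these are on the sequence of $\M$, so $\eta\geq\lh(F)$, a contradiction.
\end{proof}

Now $\delta$ is the least Woodin cardinal above $\eta$. Suppose $j:V\to N$ is as in 1. Then $H_{\gamma^+}^V\in N$. Schlutzenberg \cite[Corollary 1.5]{Sch} showed that in any mouse, for uncountable $\gamma$, the initial segment of height $\gamma^+$ is definable from parameters over $H_{\gamma^+}$. So $\M|\gamma^+\in N$, and hence $\M|\eta\in N$. This contradicts Theorem \ref{neg}.
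\end{proof}

\section{Embeddings resembling the stationary tower}

Conditions in $\bQ_{<\delta}$ are the sets $b\in V_\delta$ that are stationary in $\wp_{\omega_1}(\bigcup b)$. A set $X$ \textit{captures} $D\subseteq\bQ_{<\delta}$ if $X\cap\bigcup d\in d$ for some $d\in D\cap X$.

We use the following results of Woodin. For the first three see \cite[Sections 2.5 and 2.7]{L}. The fourth combines his theorem on weakly homogeneous trees with the Martin--Solovay construction; see \cite[Chapter 1]{L}. In all four, $\delta$ is Woodin.

\begin{itemize}
\item[(T1)] If $H\subseteq\bQ_{<\delta}$ is generic, the generic ultrapower $j_H:V\to N_H$ is well-founded, $j_H(\omega_1)=\delta$, and $N_H$ is closed under $\omega$-sequences in $V[H]$.
\item[(T2)] For each Woodin $\delta'<\delta$ there is $a_{\delta'}\in\bQ_{<\delta}$ that is compatible with every element of $\bQ_{<\delta'}$ and forces that $H\cap V_{\delta'}$ is generic for $\bQ_{<\delta'}$. Whenever $H\cap V_{\delta'}$ is generic, $j_H$ factors through $j_{H\cap V_{\delta'}}$ by an elementary map.
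\item[(T3)] Let $\Theta$ be a large regular cardinal and let $X\prec H_\Theta$ be countable. Suppose $X$ contains $\delta$, an ordinal $\xi<\delta$, and a predense $D\subseteq\bQ_{<\delta}$. Then there is a countable $Y\prec H_\Theta$ such that $X\subseteq Y$, $Y\cap V_{\xi+1}=X\cap V_{\xi+1}$, and $Y$ captures $D$.
\item[(T4)] For every tree $T$ on $\omega\times Z$ there is $\gamma<\delta$ such that in $V^{\Coll(\omega,\gamma)}$ there is a tree $T^*$ with the following property: $T$ and $T^*$ project to complements in all further extensions by posets of size $<\delta$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{pos}]
Let $\mathcal A=\bigcup_{n\geq1}\wp(\bR^n)$, computed in $V$, and let $e:\omega\to\mathcal A$ be a generic enumeration. Call $z\subseteq\omega$ \textit{bad} if there are $n_0<n_1<\cdots$ and functions $f_m:(\bR^V)^{n_m}\to\Omega$, each in $V$, such that for all $m$,
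\[
\{t\in(\bR^V)^{n_{m+1}}: f_{m+1}(t)<f_m(t\rest n_m)\}\in e[z].
\]
Let $T\in V[e]$ be the tree of attempts to build $z$ together with such $n_m$ and $f_m$. It projects to the set of bad reals in every outer model.

Apply (T4) to $T$ and $\Omega$ in $V[e]$. Since $|\mathcal A|<\Omega$, a single $\gamma<\Omega$ works for all $e$. Let $\kappa<\Omega$ be inaccessible and larger than $\gamma$ and $|\mathcal A|$.

Let $g$ be as in the theorem. Then $V[g]$ contains a $V$-generic for $\Coll(\omega,\mathcal A)\times\Coll(\omega,\gamma)$, and $V[g]$ is a generic extension of the resulting model by a poset of size $<\Omega$. So in $V[g]$ we have $e$, $T$ and $T^*$, where $T$ and $T^*$ project to complements in all extensions by posets of size $<\Omega$.

From now on we work in $V[g]$, and $\omega_1$ means $\omega_1^{V[g]}$. Here $\Omega$ is still a measurable Woodin cardinal, and it carries a normal measure $U$ containing the set $S$ of Woodin cardinals of $V$ below $\Omega$. Fix a large regular $\Theta$. The first two claims follow Woodin's proof of $\Sigma^2_1$ absoluteness.

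\claim{1} There are a transitive $P$, an elementary $\pi:P\to H_\Theta$ with $V_\Omega^V$, $g$, $e$, $T$, $T^*$ in its range, and a club $C\subseteq\omega_1$ such that:
\begin{enumerate}
\item[(a)] $\pi(\omega_1)=\Omega$, and $V_\beta^P$ is countable for each $\beta<\omega_1$;
\item[(b)] $\pi[C]\subseteq S$, and if $\delta<\omega_1$ is a limit point of $C$, each club subset of $\delta$ in $P$ contains a tail of $C\cap\delta$;
\item[(c)] every real belongs to a generic extension of $P$ by a poset in $V_{\omega_1}^P$.
\end{enumerate}

\begin{proof}
We build a continuous chain of countable $X_\alpha\prec H_\Theta$, for $\alpha<\omega_1$, with $U$ and the listed objects in $X_0$. Given $X_\alpha$, pick $\xi_\alpha\in\bigcap(U\cap X_\alpha)$ and put
\[
X'_\alpha=\{f(\xi_\alpha): f\in X_\alpha\text{ is a function on }\Omega\}.
\]
Then $X_\alpha\subseteq X'_\alpha\prec H_\Theta$. By normality, $X'_\alpha\cap V_{\xi_\alpha}=X_\alpha\cap V_\Omega$, and each club subset of $\xi_\alpha$ in $X'_\alpha$ is $c^*\cap\xi_\alpha$ for some club $c^*\subseteq\Omega$ in $X_\alpha$.

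Use (T3) to obtain $X_{\alpha+1}\supseteq X'_\alpha$ that has the same intersection with $V_{\xi_\alpha+1}$ and captures a given predense set $D_\alpha\in X_\alpha$. By bookkeeping, arrange that every predense subset of $\bQ_{<\Omega}$ in $X=\bigcup_\alpha X_\alpha$ is some $D_\alpha$. Let $\pi:P\to X$ invert the transitive collapse.

By induction, $X\cap V_{\xi_\alpha}=X_\alpha\cap V_\Omega$ for every $\alpha$. This gives (a), and shows that $X$ captures all its predense sets. The ordinals $\pi^{-1}(\xi_\alpha)=\ot(X_\alpha\cap\Omega)$ form a club $C$, and $\pi[C]\subseteq S$.

Let $\alpha$ be a limit ordinal and let $c\in X$ be club in $\xi_\alpha$. Then $c\in X'_\alpha$, so $c=c^*\cap\xi_\alpha$ for a club $c^*\subseteq\Omega$ that lies in some $X_\beta$ with $\beta<\alpha$. Since $c^*\in U$, we have $\xi_{\beta'}\in c$ whenever $\beta\leq\beta'<\alpha$. This proves (b).

For (c), let $G$ be the set of $b\in\pi^{-1}(\bQ_{<\Omega})$ such that $X\cap\bigcup\pi(b)\in\pi(b)$. This is a filter, and it is $P$-generic because $X$ captures all its predense sets. By CH there is $w\in X$ that maps $\omega_1$ onto $\wp(\omega)$ and takes each value uncountably often.

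Given $r\subseteq\omega$, choose $\beta\in(\omega_1^P,\omega_1)$ with $w(\beta)=r$. Note that $\ot(X\cap\pi(\beta))=\beta$. Hence $n\in r$ if and only if $G$ has an element $b$ such that $\bigcup b=\beta$ and $n\in\pi^{-1}(w)(\ot(Z))$ for all $Z\in b$. By (T2) and density, $G\cap V_\delta^P$ is $P$-generic for some Woodin cardinal $\delta\in(\beta,\omega_1)$ of $P$. Then $r\in P[G\cap V^P_\delta]$.
\end{proof}

Put $K=\pi^{-1}(V_\Omega^V)$. This is a transitive model of ZFC of height $\omega_1$, and every element of $C$ is Woodin in it. Since $V^P_{\omega_1}=K[\pi^{-1}(g)]$, every real belongs to a set generic extension of $K$. The sets $\mathcal A$ and $e$ are hereditarily countable, so $\pi$ fixes them. Thus $K$ and $V$ have the same reals and the same sets of tuples of reals.

\claim{2} There are a continuous increasing sequence $(\delta_\alpha:\alpha<\omega_1)$ in $C$ and $K$-generics $H_\alpha\subseteq\bQ^K_{<\delta_\alpha}$ such that $H_\alpha=H_\beta\cap V^K_{\delta_\alpha}$ for $\alpha<\beta$, and every real belongs to some $K[H_\alpha]$.

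\begin{proof}
Enumerate the reals as $(r_\alpha:\alpha<\omega_1)$. By (a), generics exist for all posets that we consider. Choose $\delta_0\in C$ and $H_0$ arbitrarily.

Suppose $H_\alpha$ is given. A real coding $(H_\alpha,r_\alpha)$ lies in a set generic extension of $K$. So $r_\alpha\in K[H_\alpha][h]$, where $h$ is generic over $K[H_\alpha]$ for some poset $\mathbb B$. Take $\delta_{\alpha+1}\in C$ above $\delta_\alpha$ and the rank of $\mathbb B$. By (T2), the generics for $\bQ^K_{<\delta_{\alpha+1}}$ that contain $a_{\delta_\alpha}$ and extend $H_\alpha$ are given by a quotient forcing over $K[H_\alpha]$. By (T1), this quotient makes the power set of $\mathbb B$ countable.

The quotient therefore adds a generic for $\mathbb B$ through any given condition. So densely many conditions $p\in\mathbb B$ are such that $\mathbb B$ below $p$ embeds completely into the Boolean completion of the quotient, and $h$ contains one of them. Forcing further over $K[H_\alpha][h]$, we obtain $H_{\alpha+1}$ with $h\in K[H_{\alpha+1}]$.

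At a limit $\alpha$, take $\delta_\alpha=\sup_{\beta<\alpha}\delta_\beta$ and $H_\alpha=\bigcup_{\beta<\alpha}H_\beta$. If $D\in K$ is dense in $\bQ^K_{<\delta_\alpha}$, then $D\cap V^K_\xi$ is dense in $\bQ^K_{<\xi}$ for all $\xi$ in a club subset of $\delta_\alpha$ that belongs to $K$. By (b), this club contains some $\delta_\beta$ with $\beta<\alpha$. So $H_\beta$ meets $D$.
\end{proof}

Let $j_\alpha:K\to N_\alpha$ be the ultrapower by $H_\alpha$. By (T1), every finite sequence $s$ of reals belongs to $N_\alpha$ for all large $\alpha$. For such $\alpha$ put
\[
U_s=\{A\in\wp(\bR^{|s|})^V: s\in j_\alpha(A)\}.
\]
The factor maps of (T2) fix reals, so $U_s$ does not depend on $\alpha$. The $U_s$ form a directed system of $V$-ultrafilters, compatible under projections. Let $j:V\to N$ be the ultrapower of all of $V$ by this system. Its elements are the classes $[s,f]$, where $f\in V$ and $f:(\bR^V)^{|s|}\to V$. By \L o\'s's theorem, $j$ is elementary.

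\claim{3} $N$ is well-founded.

\begin{proof}
Suppose not. Then there are an $\omega$-sequence $\vec r$ of reals, integers $n_0<n_1<\cdots$, and ordinal valued functions $f_m\in V$ such that the classes $[\vec r\rest n_m,f_m]$ are descending. Since $g$ is generic for a poset in $V_\Omega$, the ranges of the $f_m$ are covered by a set in $V$ of size $<\Omega$. Collapsing that set, we may assume that each $f_m$ maps into $\Omega$. So
\[
z=e^{-1}\Bigl[\,\bigcup_{n\geq1} U_{\vec r\rest n}\Bigr]
\]
is bad, and therefore $z\notin p[T^*]$.

Let $(\bar T,\bar T^*)=\pi^{-1}(T,T^*)$. As $\pi$ maps branches of $\bar T^*$ to branches of $T^*$, we have $z\notin p[\bar T^*]$. By (c) and elementarity, $z\in p[\bar T]$.

A branch of $\bar T$ for $z$ gives integers $\bar n_0<\bar n_1<\cdots$ and ordinal valued functions $\bar f_m\in K$ such that for all $m$,
\[
\{t:\bar f_{m+1}(t)<\bar f_m(t\rest\bar n_m)\}\in U_{\vec r\rest\bar n_{m+1}}.
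\]
Choose $\alpha$ with $\vec r\in N_\alpha$. Then the ordinals $j_\alpha(\bar f_m)(\vec r\rest\bar n_m)$ are descending, which contradicts the well-foundedness of $N_\alpha$.
\end{proof}

Identify $N$ with its transitive collapse. For every real $r$ we have $[\langle r\rangle,\mathrm{id}]=r$. So $\bR^{V[g]}\subseteq N$ and $j(\omega_1^V)=\omega_1^{V[g]}$, and hence $\cp(j)=\omega_1^V$. This proves the first assertion of the theorem.

For the second, let $\delta\in(\kappa,\Omega)$ be a successor Woodin cardinal of $V$, and let $\mu$ be the supremum of the smaller ones. Choose an inaccessible $\lambda$ with $\max(\kappa,\mu)<\lambda<\delta$, and let $\bP=\Coll(\omega,{<}\lambda)$. Then $\mu<|\bP|<\delta$, and $\bP$ forces CH and makes $\kappa$ and $(\mu^+)^V$ countable.

Let $j$ be as above. Every element of $N$ is $j(f)(r)$ for some real $r$ and some $f\in V$. Let $u\in V$ enumerate $\bR^V$ in order type $\mathfrak c=(2^\omega)^V$. Then $r=j(u)(\xi)$ for some $\xi<j(\mathfrak c)$, and $j(\mathfrak c)<\omega_2^{V[g]}=(\lambda^+)^V$ by CH. So clause 2 of Definition \ref{st} holds with $\nu=(\lambda^+)^V$.
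\end{proof}

We have not decided whether $\M_{wlw}$ has an st-like embedding below a successor Woodin cardinal that is not covered by Corollary \ref{stcor}. By Theorem \ref{dich}, one cannot hope to exclude such embeddings in general by finding a single bounded set that their targets must omit. By Theorem \ref{pos}, a proof that there are none must use the smallness of $\M_{wlw}$. We also do not know whether Theorem \ref{neg} holds in every mouse.

\begin{thebibliography}{99}

\bibitem{CZ} S. Cox and M. Zeman, \textit{Ideal projections and forcing projections}, J. Symb. Log. 79 (2014).

\bibitem{KLZ} R. Ketchersid, P. B. Larson and J. Zapletal, \textit{Regular embeddings of the stationary tower and Woodin's $\Sigma^2_2$ maximality theorem}, J. Symb. Log. 75 (2010).

\bibitem{L} P. B. Larson, \textit{The Stationary Tower: Notes on a Course by W. Hugh Woodin}, University Lecture Series 32, Amer. Math. Soc., 2004.

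\bibitem{FSIT} W. J. Mitchell and J. R. Steel, \textit{Fine Structure and Iteration Trees}, Lecture Notes in Logic 3, Springer, 1994.

\bibitem{S} G. Sargsyan, \textit{Negative results on precipitous ideals on $\omega_1$}, J. Symb. Log. 88 (2023). Numbering follows the arXiv version of October 2021.

\bibitem{SV} E. Schimmerling and B. Veli\v{c}kovi\'c, \textit{Collapsing functions}, Math. Log. Q. 50 (2004).

\bibitem{Sch} F. Schlutzenberg, \textit{The definability of the extender sequence $\mathbb E$ from $\mathbb E\rest\aleph_1$ in $L[\mathbb E]$}, J. Symb. Log. 89 (2024), 427--459; arXiv:1906.00276.

\bibitem{CMIP} J. R. Steel, \textit{The Core Model Iterability Problem}, Lecture Notes in Logic 8, Springer, 1996.

\bibitem{DMATM} J. R. Steel, \textit{Derived models associated to mice}, in Computational Prospects of Infinity, Part I, World Scientific, 2008.

\bibitem{OIMT} J. R. Steel, \textit{An outline of inner model theory}, in Handbook of Set Theory, Springer, 2010.

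\end{thebibliography}

\end{document}
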